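\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cnd}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\operatorname{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title[Atomic deconvolution with unknown errors]{Deconvolution for an atomic distribution when the error law is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $n$ independent copies of $X=Y+Z$ are observed, where the signal $Y$ equals zero with probability $p$ and otherwise has a density $f,$ and the error $Z$ is independent of $Y.$ We estimate $p$ and $f$ from this sample alone, without knowing the law of $Z.$ That law ranges over a nonparametric class: it is sub-Gaussian, need not be symmetric, and the zeros of its moment generating function lie in a vertical strip. We show that the model is identifiable if the atom is large enough, and we find the minimax rates. For bounded ordinary smooth errors an explicit estimator attains the rates that are optimal when the error law is known. Its effective sample size is $n(1-p),$ so it is consistent as soon as the expected number of nonzero signals tends to infinity. Over the whole class, for $f$ of smoothness $\alpha$ and $p$ bounded away from one, the minimax squared risks for $p$ and $f$ are of order $\psi_n^{2\alpha+1}$ and $\psi_n^{2\alpha},$ where $\psi_n=\log\log n/\sqrt{\log n}.$ The factor $\log\log n$ is the exact loss compared with known normal errors.
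\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Consider independent observations $X_1,\ldots,X_n$ distributed as $X=Y+Z,$ where $Y=AV$ and the variables $A,V,Z$ are independent. Here $\pr(A=0)=p=1-\pr(A=1),$ the variable $V$ has a density $f,$ and $Z$ has law $K.$ Recovering $p$ and $f$ from the $X_j$'s is called deconvolution for an atomic distribution, see \cite{ejs} and \cite{lee}. For known $K$ and $f$ in a Sobolev ball of smoothness $\alpha,$ \cite{ges} established the rates
\begin{equation}
\label{known}
n^{-(2\alpha+1)/(2\alpha+2\beta)}\quad\text{and}\quad n^{-2\alpha/(2\alpha+2\beta+1)}
\end{equation}
for the squared risks of estimating $p$ and $f,$ if the characteristic function of $Z$ decays like $|t|^{-\beta}.$ For normal errors their rates are $(\log n)^{-\alpha-1/2}$ and $(\log n)^{-\alpha}.$ They left aside the case of an unknown $K,$ remarking that it typically calls for additional data. We treat this case, without additional data.

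The question matters most in large-scale multiple testing. There $K$ is the null distribution of the test statistics, $p$ is the proportion of true null hypotheses and $f$ is the density of the effects. \cite{efron} showed that the theoretical null can be seriously wrong and has to be estimated. \cite{jincai}, \cite{caijin} and \cite{kotekal} developed the theory for a normal null with unknown mean and variance; \cite{caijin} name identifiability as an obstacle to much broader classes. Moreover, in such applications $p$ is close to one. For known errors with a non-vanishing characteristic function, and densities without tail restrictions, \cite{pensky} found that the effective sample size is then $n(1-p)^2.$ Thus many more than $\sqrt n$ nonzero signals are required.

In classical deconvolution, an unknown error law is usually handled with a second sample \citep{johannes}, with replicates \citep{livuong}, or with a signal that has dependent coordinates \citep{gassiat}. For a single univariate sample, \cite{butucea} and \cite{schwarz} allow an unknown scale of the errors. \cite{delaiglehall} allow an unknown symmetric error law, if the signal is suitably determined by the phase of its characteristic function. We assume neither a parametric form nor symmetry, and use the atom instead.

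Write $M_\xi(s)=\ex[e^{s\xi}]$ and $\phi_\xi(t)=M_\xi(it)$ for a random variable $\xi,$ and let $M_u$ and $\phi_u$ be the corresponding transforms of a function $u.$ If the atom is large, then $M_Y=p+(1-p)M_f$ stays away from the negative half-axis when $s$ is in a strip $|\re s|\le\rho.$ In that strip
\begin{equation}
\label{levy}
\Log M_Y=-\lambda+M_\nu,\qquad \lambda=-\log p=\int\nu,\qquad \phi_f=\frac{e^{\phi_\nu}-1}{e^{\phi_\nu(0)}-1}
\end{equation}
for a real function $\nu,$ see Lemma \ref{lemsignal} below. So it suffices to estimate $\nu.$ Suppose that all zeros of $M_Z$ lie inside the strip. On the line $\re s=\rho$ we have
\begin{equation*}
\log M_X=M_\nu+(\log M_Z-\lambda).
\end{equation*}
The term in brackets is analytic, and of polynomial growth, to the right of this line. It is therefore the transform of a generalised function supported on $(-\infty,0].$ Hence on $(0,\infty)$ the inverse transform of $\log M_X$ equals $\nu,$ whatever the error law. The line $\re s=-\rho$ gives $\nu$ on $(-\infty,0)$ in the same way.

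We turn this into an estimator. Let $M_n(s)=n^{-1}\sum_je^{sX_j},$ and let $\ell_n(t),$ $|t|\le T,$ be the continuous logarithm of $M_n(\rho+it)$ that is real at $t=0.$ If $M_n$ vanishes on this segment, put $\ell_n=0.$ For a bandwidth $h>0,$ an integer $N$ and $r=\lceil\alpha\rceil+1,$ define
\begin{equation}
\label{nuhat}
\begin{gathered}
W_h(s)=1-\bigl\{1-(1+hs/N)^{-N}\bigr\}^r,\\
\nu_{nh}(x)=\frac1{2\pi}\int_{-T}^Te^{-(\rho+it)x}\,W_h(\rho+it)\,\ell_n(t)\,dt,\qquad x>0.
\end{gathered}
\end{equation}
The function $W_h$ is the transform of a kernel supported on $(-\infty,0],$ so smoothing does not carry the contribution of the errors over to $x>0.$ For $x<0,$ apply \eqref{nuhat} to the sample $-X_1,\ldots,-X_n$ and evaluate it at $-x.$ Let $\epsilon$ and $L$ be upper bounds on $1-p$ and $\|f\|_2.$ For a real $u\in L^1\cap L^2,$ let $F(u)$ be the function with Fourier transform $(e^{\phi_u}-1)/(e^{\phi_u(0)}-1),$ projected on the ball of radius $L$ in $L^2;$ put $F(u)=0$ if $\phi_u(0)=0.$ With a second bandwidth $g,$ our estimators are
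\begin{equation}
\label{estimators}
\hat p_n=\max\Bigl(1-\epsilon,\ \min\bigl(1,e^{-\int\nu_{ng}}\bigr)\Bigr),\qquad \hat f_n=F(\nu_{nh}).
\end{equation}

Several ingredients have a history. Separating convolved signals by a complex logarithm, after exponential weighting, is the homomorphic deconvolution of engineering \citep{oppenheim,ulrych}, and \cite{cannon} identified parametric blurs from spectral zeros. Formula \eqref{levy} is that of decompounding \citep{decomp} with a signed L\'evy density, cf.\ \cite{berger}. For known errors, one-sided inversion was used by \cite{delaiglemeister}, and inversion along vertical lines by \cite{belomestny}.

The contribution of this paper is the identification of the model and the determination of its minimax rates, uniformly as $p\to1.$ For bounded ordinary smooth errors, the estimators \eqref{estimators} attain \eqref{known} with $n(1-p)$ in place of $n,$ the error in $p$ being measured relative to $1-p.$ No estimator of $f$ has a better rate, even if it is told the error law and which $Y_j$'s are zero. Over the whole class of errors, which contains the normal laws, ignorance of $K$ has a price, and we find its exact order.

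Section \ref{results} contains the conditions and the theorems, and Section \ref{proofs} their proofs. Auxiliary lemmas are collected in the Appendix.

\section{Results}
\label{results}

The error law has to be restricted in some way, since $X$ can always be explained as pure error. We call $Z$ sub-Gaussian if $\log M_Z(\sigma)=O(1+\sigma^2)$ for real $\sigma.$ We say that it is of Lee--Yang type if in addition all zeros of $M_Z$ are purely imaginary, cf.\ \cite{newman} and \cite{bobkov}.

\begin{thm}
\label{thmident}
(i) Fix $\rho\ge0.$ Consider the triples $(p,f,K)$ with $0<p<1$ such that $\ex[e^{\rho|V|}]<\infty,$ $Z$ is sub-Gaussian, $M_Y$ has no zeros in the strip $|\re s|\le\rho$ and $M_Z$ has no zeros outside it. Distinct triples give distinct laws of $X.$ In particular, $(p,f,K)$ is identifiable if $1/2\le p<1$ and $K$ is of Lee--Yang type, with no assumption on the density $f.$

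(ii) The bound $1/2$ is sharp. For every $p_*<1/2$ there are two triples with errors of Lee--Yang type and different atoms, both larger than $p_*,$ that give the same law of $X.$
\end{thm}

To obtain rates we make these assumptions quantitative. Fix constants $0\le\rho_0<\rho,$ $\alpha>1/2,$ $0<\eta\le1/8$ and $B,L>0.$ The sparsity level $\epsilon\in(0,1]$ may depend on $n.$

\begin{cnd}
\label{cnoise}
$M_Z(\sigma)\le\exp(B(1+\sigma^2))$ for all real $\sigma,$ and $M_Z(s)\ne0$ whenever $|\re s|>\rho_0.$
\end{cnd}

\begin{cnd}
\label{csignal}
We have $\eta\epsilon\le1-p\le\epsilon$ and
\begin{equation*}
\|f\|_\Sigma^2:=\sup_{|\sigma|\le5\rho}\int|M_f(\sigma+it)|^2(1+|t|)^{2\alpha}dt\le L^2.
\end{equation*}
For $|\re s|\le\rho,$ the distance from $M_Y(s)$ to $(-\infty,0]$ is at least $\eta.$
\end{cnd}

Thus the functions $e^{\sigma x}f(x)$ lie in a Sobolev ball. The last requirement holds if $(1-p)\ex[e^{\rho|V|}]\le p-\eta,$ and so it follows from the others when $\epsilon$ is small. The choice $\epsilon=1$ corresponds to $p$ bounded away from one. Next come the ordinary smooth and supersmooth cases, where $d,\beta,\gamma$ are positive constants.

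\begin{cnd}
\label{cos}
$Z$ is bounded, $\beta>1/2,$ and $|M_Z(\pm\rho+it)|\ge d(1+|t|)^{-\beta}$ for all $t.$
\end{cnd}

\begin{cnd}
\label{css}
$|M_Z(\pm\rho+it)|\ge d\exp(-|t|^\beta/\gamma)$ for all $t.$
\end{cnd}

\begin{rem}
\label{examples}
Condition \ref{cnoise}, with a suitable $B,$ is preserved by shifts and independent sums. It holds in the following cases.

(a) Normal, uniform, symmetric two-point and symmetric beta laws are of Lee--Yang type, so $\rho_0=0.$ The density proportional to $(1-x^2)_+^{\beta-1},$ $\beta>1/2,$ satisfies Condition \ref{cos}, by the classical results on the zeros and asymptotics of Bessel functions.

(b) Let $Z$ have a density $k$ on an interval $[a,b]$ such that $\log k$ is Lipschitz with constant $\rho_0.$ This covers every smooth positive density truncated to an interval. For $\sigma>\rho_0$ the function $u(x)=e^{\sigma x}k(x)$ is strictly increasing, and integration by parts gives
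\begin{equation*}
|tM_Z(\sigma+it)|\ge u(b)-\Bigl|u(a)e^{ita}+\int_a^be^{itx}u'(x)dx\Bigr|.
\end{equation*}
The right-hand side is positive for $t\neq0$ and tends to $u(b)-u(a).$ The case $\sigma<-\rho_0$ is symmetric. So Conditions \ref{cnoise} and \ref{cos} hold, with $\beta=1.$

(c) Every finitely supported law satisfies Condition \ref{cnoise} for some $\rho_0,$ because an extreme atom dominates $M_Z(s)$ when $|\re s|$ is large. Hence so does every finite location mixture of normal laws with a common variance.

Laplace errors are excluded, and necessarily so. Indeed, $(1+t^2)^{-1}=\{a+(1-a)(1+t^2)^{-1}\}(1+at^2)^{-1}$ for $0<a<1,$ so their scale is confounded with $p.$ \qed
\end{rem}

Let $\Theta$ be the set of triples $(p,f,K)$ that satisfy Conditions \ref{cnoise} and \ref{csignal}. Let $\Theta_{\rm os}$ and $\Theta_{\rm ss}$ be its subsets on which Condition \ref{cos}, respectively Condition \ref{css}, holds. For a set $\Theta'$ of triples put
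\begin{equation*}
\cR(\tilde p_n,\Theta')=\sup_{\Theta'}\epsilon^{-2}\,\ex[(\tilde p_n-p)^2],\qquad
\cR(\tilde f_n,\Theta')=\sup_{\Theta'}\ex[\|\tilde f_n-f\|_2^2].
\end{equation*}
The symbols $\lesssim,\gtrsim,\asymp$ denote inequalities up to constants that depend only on the fixed constants of the problem. They are asserted for all $n\ge n_0,$ and neither the constants nor $n_0$ depend on $\epsilon.$

\begin{thm}
\label{thmupper}
Let $\hat p_n$ and $\hat f_n$ be given by \eqref{estimators}.

(i) Let $n\epsilon\ge1.$ Take $g=(n\epsilon)^{-1/(2\alpha+2\beta)},$ $h=(n\epsilon)^{-1/(2\alpha+2\beta+1)},$ $T=n^{1/(\alpha+2\beta)}$ and a large enough fixed $N=N(\alpha,\beta).$ Then
\begin{equation*}
\cR(\hat p_n,\Theta_{\rm os})\lesssim(n\epsilon)^{-(2\alpha+1)/(2\alpha+2\beta)},\qquad
\cR(\hat f_n,\Theta_{\rm os})\lesssim(n\epsilon)^{-2\alpha/(2\alpha+2\beta+1)}.
\end{equation*}

(ii) Let $\epsilon\ge n^{-1/5}.$ Take $T=(\frac\gamma8\log n)^{1/\beta}$ and
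\begin{equation}
\label{Nchoice}
N=\lceil(2\alpha+16)\log_2(T/\epsilon)\rceil,\qquad g=h=N/T.
\end{equation}
Then $\cR(\hat p_n,\Theta_{\rm ss})\lesssim h^{2\alpha+1}$ and $\cR(\hat f_n,\Theta_{\rm ss})\lesssim h^{2\alpha}.$
\end{thm}

In part (i) the estimators do not use the location or the length of the support of $Z.$ They are consistent whenever $n\epsilon\to\infty,$ and so also far below the level $\epsilon=n^{-1/2}.$

\begin{rem}
\label{null}
The error law can be estimated too. By \eqref{levy}, $\phi_Z=\phi_X\exp(\phi_\nu(0)-\phi_\nu).$ So $K$ is the convolution of the law of $X$ with a signed measure that is a locally Lipschitz function of $\nu\in L^1,$ in total variation. Insert $\nu_{nh}$ and the empirical distribution, and truncate the resulting distribution function to $[0,1].$ By \eqref{goal} below and the Dvoretzky--Kiefer--Wolfowitz inequality, its mean squared error in the supremum norm is $\lesssim\epsilon^2h^{2\alpha}+1/n.$ \qed
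\end{rem}

The rates in Theorem \ref{thmupper} (i) cannot be improved when $K$ is known. Below, $\Theta_K$ is the set of triples with a given error law $K$ and with $(p,f)$ satisfying Condition \ref{csignal}. Infima are taken over all estimators.

\begin{thm}
\label{thmlower}
Let $K$ be a fixed law with bounded support such that $|\phi_Z(t)|\lesssim(1+|t|)^{-\beta},$ $\beta>1/2.$ Let $L$ be large enough and $n\epsilon\ge1.$ Then
\begin{equation*}
\inf_{\tilde p_n}\cR(\tilde p_n,\Theta_K)\gtrsim(n\epsilon)^{-(2\alpha+1)/(2\alpha+2\beta)},\qquad
\inf_{\tilde f_n}\cR(\tilde f_n,\Theta_K)\gtrsim(n\epsilon)^{-2\alpha/(2\alpha+2\beta+1)}.
\end{equation*}
The second bound remains valid if the indicators $1_{[Y_j=0]}$ are observed as well.
\end{thm}

The beta laws of Remark \ref{examples} (a) meet this assumption, so Theorem \ref{thmupper} (i) is rate-optimal for every $\beta>1/2.$ Our last theorem concerns the whole class $\Theta.$ Nothing is assumed in it about the decay of $M_Z.$

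\begin{thm}
\label{thmwhole}
Let $B\ge1,$ let $L$ be large enough, and put
\begin{equation*}
\psi_n=\min\Bigl\{1,\ \frac{\log\log n+\log(1/\epsilon)}{\sqrt{\log n}}\Bigr\}.
\end{equation*}
Then, for all $\epsilon\in(0,1],$
\begin{equation*}
\inf_{\tilde p_n}\cR(\tilde p_n,\Theta)\asymp\psi_n^{2\alpha+1},\qquad
\inf_{\tilde f_n}\cR(\tilde f_n,\Theta)\asymp\psi_n^{2\alpha}.
\end{equation*}
The lower bounds hold already for errors of Lee--Yang type.
\end{thm}

For fixed $\epsilon,$ the rates for known normal errors are those obtained by deleting the factor $\log\log n.$ For $\epsilon\to0,$ uniformly consistent estimation is possible if and only if $\log(1/\epsilon)=o(\sqrt{\log n}).$ Rare effects are therefore far harder to separate from an unknown, nearly normal null than from an unknown bounded one.

\begin{rem}
\label{limits}
Compared with \cite{ges}, we require more of the signal: exponential tails, $\alpha>1/2$ and a zero-free $M_Y.$ Theorem \ref{thmident} (ii) shows that the last requirement cannot be dropped. Our tuning parameters depend on the constants of the class and on $\epsilon;$ we do not study adaptation. The upper bound in Theorem \ref{thmwhole} uses a minimum distance estimator, which is not meant for computation. Under Condition \ref{css} with $\beta=2$ the explicit estimators \eqref{estimators} attain the same rates. \qed
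\end{rem}

\section{Proofs}
\label{proofs}

Put $\|u\|_*=\|e^{\rho|x|}u(x)\|_2$ and $\Psi=\Log M_Y+\lambda.$ Unless stated otherwise, functions of $s$ are evaluated at $s=\rho+it,$ and their norms are taken in $t.$ For $S\in L^1\cap L^2$ define
\begin{equation*}
\cA S(x)=\frac1{2\pi}\int e^{-sx}S\,dt\quad(x>0),\qquad
\cB S=\int_0^\infty\cA S(x)\,dx=\frac1{2\pi}\int\frac Ss\,dt.
\end{equation*}
By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}
\label{planch}
\|\cA S\|_*+|\cB S|\lesssim\|S\|_2.
\end{equation}
Closing the contour with a semicircle on the right shows that
\begin{equation}
\label{kill}
\cA S=0\quad\text{if $S$ is analytic and $O(|s|^{-2})$ on the half-plane $\re s\ge\rho.$}
\end{equation}
All conditions are invariant under $X\mapsto-X,$ so each bound for $x>0$ has a counterpart for $x<0.$ The facts from complex analysis that we use can be found in \cite{levin}. The two-point method and Assouad's lemma are used as in Chapter 2 of \cite{tsyb}.

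\begin{proof}[Proof of Theorem \ref{thmident}]
(i) Suppose that $M_YM_Z=M_{\tilde Y}M_{\tilde Z}$ on the closed strip. There $M_{\tilde Y}/M_Y$ is continuous and does not vanish. Hence the meromorphic function $M_Z/M_{\tilde Z}$ has neither zeros nor poles in the strip, and by assumption it has none elsewhere. Both $M_Z$ and $M_{\tilde Z}$ have order at most two and the same zeros. By Hadamard's theorem $M_Z/M_{\tilde Z}=e^{as+bs^2},$ with real $a,b.$ By the Riemann--Lebesgue lemma,
\begin{equation*}
e^{iat-bt^2}=\phi_{\tilde Y}(t)/\phi_Y(t)\to\tilde p/p\in(0,\infty)\quad\text{as }t\to\infty.
\end{equation*}
This forces $b=0$ and then $a=0.$ So the two error laws agree, and so do the two signals. For the last claim take $\rho=0$ and note that $|\phi_f(t)|<1$ for $t\ne0.$

(ii) Take $\max(p_*,0)<p<1/2,$ and let $f$ be the equal mixture of two normal densities with means $\pm1$ and a small common variance. Then $\phi_Y$ is real and $\phi_Y(\pi)<0,$ so $\phi_Y(t_0)=0$ for some $t_0>0.$ Therefore
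\begin{equation*}
u(x):=t_0\ex[\sin(t_0(x-Y))1_{[Y<x]}]=-t_0\ex[\sin(t_0(x-Y))1_{[Y\ge x]}].
\end{equation*}
It follows that $|u(x)|\le t_0\pr(|Y|\ge|x|)\le Cf(x).$ In the sense of distributions, $u+u''/t_0^2$ is the law of $Y.$ Thus $(1-t^2/t_0^2)\phi_u=\phi_Y,$ and $\int u=1.$ For $\vartheta<1$ close to one, $\vartheta\phi_Y+(1-\vartheta)\phi_u$ is consequently the characteristic function of a signal $\tilde Y$ with atom $\vartheta p>p_*.$ We have
\begin{equation*}
\phi_Y(t)\,(1-\vartheta t^2/t_0^2)e^{-t^2/(2t_0^2)}=\phi_{\tilde Y}(t)\,(1-t^2/t_0^2)e^{-t^2/(2t_0^2)}.
\end{equation*}
The factors next to $\phi_Y$ and $\phi_{\tilde Y}$ are characteristic functions of Lee--Yang type. Indeed, $(1-t^2)e^{-t^2/2}$ is the characteristic function of the density $x^2e^{-x^2/2}/\sqrt{2\pi},$ and the two factors arise from it by scaling and adding a normal variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmupper}]
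Let $\xi=M_n/M_X-1.$ For $|t|\le T$ we have $|M_X|\gtrsim n^{-\beta/(\alpha+2\beta)}$ in case (i), and $|M_X|\gtrsim n^{-1/8}$ in case (ii). By Lemma \ref{lemconc} there is an event $\Omega_n$ of probability $1-O(1/n)$ on which, for $|t|\le T$ and on both lines $\re s=\pm\rho,$ we have $|\xi|\le1/2;$ in case (ii) even $|\xi|\lesssim n^{-1/4}.$ Both losses are bounded, so the complement of $\Omega_n$ adds $O(1/n)$ to the risks, which is within the stated bounds. Also $|\hat p_n-p|\le|\int\nu_{ng}-\lambda|.$ In view of Lemma \ref{lemsignal} (b), it is enough to show that
\begin{equation}
\label{goal}
\ex\bigl[\|\nu_{nh}-\nu\|_*^21_{\Omega_n}\bigr]\lesssim\epsilon^2h^{2\alpha},\qquad
\ex\Bigl[\Bigl(\int(\nu_{ng}-\nu)\Bigr)^21_{\Omega_n}\Bigr]\lesssim\epsilon^2g^{2\alpha+1}.
\end{equation}
Below $W$ stands for $W_h$ when we bound $\cA$ of a term, and for $W_g$ when we bound $\cB$ of it.

For $\re s\ge0$ the function $(1+hs/N)^{-N}$ is bounded by one and its derivative by $h.$ Hence
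\begin{equation}
\label{Wbounds}
|1-W_h(s)|\le\min(2,h|s|)^r,\qquad|W_h(s)|\le2^r|1+hs/N|^{-N}.
\end{equation}
On $\Omega_n$ we have $\ell_n=\log M_X+\Log(1+\xi),$ where $\log M_X=\Psi-\lambda+\log M_Z.$ By Lemma \ref{lemnoise} (a) and \eqref{kill}, $\cA(W(\log M_Z-\lambda))=0$ as soon as $N\ge8.$ Since $\nu=\cA\Psi$ on $(0,\infty),$ the estimation error on this half-line is $\cA(S_1+S_2+S_3),$ where
\begin{equation*}
S_1=(W-1)\Psi,\qquad S_2=-1_{[|t|>T]}W\log M_X,\qquad S_3=1_{[|t|\le T]}W\Log(1+\xi).
\end{equation*}
By \eqref{Wbounds} and Lemma \ref{lemsignal} (c), the bias term $S_1$ obeys the bounds in \eqref{goal}. For $S_2$ we use that $|\log M_X|\lesssim|s|^6.$

We first finish case (ii). There $W=1-\{1-(1+s/T)^{-N}\}^r,$ and by \eqref{Nchoice}
\begin{equation}
\label{tail}
\int_{|t|>T}|1+s/T|^{-2N}|s|^{12}dt\lesssim T^{13}2^{-N}\le\epsilon^2T^{-2\alpha-3}.
\end{equation}
Moreover $\|S_3\|_2^2\lesssim Tn^{-1/2}\lesssim\epsilon^2T^{-2\alpha-1}$ on $\Omega_n.$ Since $1/T\le\min(h,1),$ these bounds and \eqref{planch} give \eqref{goal}.

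Now consider case (i). Both $1/h$ and $1/g$ are at most $T^\vartheta,$ where $\vartheta=(\alpha+2\beta)/(2\alpha+2\beta)<1.$ So $|W|\lesssim|t|^{-(1-\vartheta)N}$ for $|t|>T.$ We fix $N\ge4\beta+8$ so large that
\begin{equation}
\label{trunc}
\int_{|t|>T}|W|^2|s|^{12+2\beta}dt\lesssim n^{-3}.
\end{equation}
As $n^{-3}\le\epsilon^2/n,$ this disposes of $S_2.$ We shall also use the bound
\begin{equation}
\label{moments}
\int|W_h|^j|s|^adt\lesssim h^{-a-1},\qquad j=1,2,\quad-1<a\le4\beta,
\end{equation}
and its analogue for $g;$ both follow from \eqref{Wbounds}.

Write $S_3=W\xi+S_4.$ On $\Omega_n$ we have $|S_4|\le|W||\xi|^2+|W\xi|1_{[|t|>T]}.$ Since $\ex[e^{4\rho X}]\lesssim1$ and $|M_X|\gtrsim|s|^{-\beta},$ we have $\ex[|\xi|^4]\lesssim n^{-2}|s|^{4\beta}.$ By \eqref{trunc}, \eqref{moments} and, in the second line, Minkowski's inequality,
\begin{align*}
\ex[\|\cA S_4\|_*^21_{\Omega_n}]&\lesssim n^{-2}h^{-4\beta-1}+n^{-3}=\epsilon^2h^{4\alpha+1}+n^{-3},\\
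\ex[|\cB S_4|^21_{\Omega_n}]&\lesssim\Bigl(n^{-1}\int|W_g||s|^{2\beta-1}dt\Bigr)^2+n^{-3}\lesssim\epsilon^2g^{4\alpha}+n^{-3}.
\end{align*}
Because $\alpha>1/2,$ both are within \eqref{goal}.

It remains to treat $W\xi.$ This is the centred average of the functions $U_{X_j},$ where $U_y=e^{sy}W/M_X.$ Therefore
\begin{equation*}
\ex[\|\cA(W\xi)\|_*^2]\le n^{-1}\ex[\|\cA U_X\|_*^2],\qquad\ex[|\cB(W\xi)|^2]\le n^{-1}\ex[|\cB U_X|^2].
\end{equation*}
We claim that the two expectations on the right are $\lesssim\epsilon h^{-2\beta-1}$ and $\lesssim\epsilon g^{1-2\beta}.$ By the choice of $h$ and $g,$ this will prove \eqref{goal}. Note that by \eqref{moments}
\begin{equation*}
\|U_y\|_2^2\lesssim e^{2\rho y}h^{-2\beta-1}\quad(W=W_h),\qquad\|U_y/s\|_2^2\lesssim e^{2\rho y}g^{1-2\beta}\quad(W=W_g).
\end{equation*}

The event $A=1$ has probability at most $\epsilon.$ Given this event, $X$ has the density $q=f*K,$ and $e^{2\rho y}q(y)$ is bounded and integrable by Lemma \ref{lemsignal} (a) and Condition \ref{cnoise}. Hence $\int\|\cA U_y\|_*^2q(y)dy\lesssim h^{-2\beta-1}.$ The function $y\mapsto e^{-\rho y}\cB U_y$ is the Fourier transform of $U_0/(2\pi s).$ So $\int|\cB U_y|^2q(y)dy\lesssim\|U_0/s\|_2^2\lesssim g^{1-2\beta}$ by Plancherel's theorem.

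On the event $A=0$ we have $X=Z\le b,$ where $b$ is the right endpoint of the support of $K.$ From $M_Y=p+(1-p)M_f$ we get
\begin{equation*}
pU_y=e^{sy}W/M_Z-(1-p)M_fU_y.
\end{equation*}
For $y\le b,$ Lemma \ref{lemnoise} (b) and \eqref{kill} show that $\cA(e^{sy}W/M_Z)=0.$ Only the second term is left, and so
\begin{equation*}
\|\cA U_y\|_*\lesssim\epsilon\|M_f\|_\infty\|U_y\|_2,\qquad|\cB U_y|\lesssim\epsilon\|M_f\|_2\|U_y/s\|_2.
\end{equation*}
The event $A=0$ thus contributes at most a multiple of $\epsilon^2h^{-2\beta-1}$ and $\epsilon^2g^{1-2\beta}.$ The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlower}]
Put $p_0=1-\epsilon/5$ and $f_0(x)=10\rho/(\pi\cosh(10\rho x)),$ and let $L\ge\|f_0\|_\Sigma+1.$ We have $\int e^{\rho|x|}f_0\le40/(9\pi)<3/2.$ Suppose that $f$ integrates to one and
\begin{equation}
\label{admissible}
|p-p_0|\le\epsilon/20,\qquad|f-f_0|\le f_0/3,\qquad\|f-f_0\|_\Sigma\le1.
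\end{equation}
Then $\re M_Y\ge p-2(1-p)\ge1/4$ on the strip, and $(p,f)$ satisfies Condition \ref{csignal}.

Take two such signals $Y,\tilde Y$ whose laws agree outside $[0,1].$ The law $K$ has a square integrable density and bounded support. So the two densities of $X$ agree outside a fixed compact set, on which they are $\gtrsim\epsilon.$ Their $\chi^2$-divergence therefore satisfies
\begin{equation}
\label{chi}
\chi^2\lesssim\epsilon^{-1}\int|\phi_Y(t)-\phi_{\tilde Y}(t)|^2|t|^{-2\beta}dt.
\end{equation}
Let $v$ be a smooth function supported in $[0,1]$ with $|1-\phi_v(t)|\lesssim|t|^{\lceil\beta\rceil},$ and let $w$ be its derivative of order $\lceil\beta\rceil.$ Let $g$ and $h$ be as in Theorem \ref{thmupper} (i), and let $c>0$ be a small constant.

For the first bound put $v_g=v(\cdot/g)/g$ and
\begin{equation*}
\delta=c\epsilon g^{\alpha+1/2},\qquad p_1=p_0+\delta,\qquad f_1=f_0+\frac{\delta}{1-p_1}(f_0-v_g).
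\end{equation*}
Since $\|v_g\|_\infty\lesssim1/g,$ $\|v_g\|_\Sigma\lesssim g^{-\alpha-1/2}$ and $\alpha>1/2,$ the pair $(p_1,f_1)$ satisfies \eqref{admissible}. The characteristic functions of the two signals differ by $\delta(1-\phi_v(gt)).$ By \eqref{chi}, $n\chi^2\lesssim n\epsilon^{-1}\delta^2g^{2\beta-1}=c^2.$ The two-point method gives the bound for $p.$

For the second bound keep $p=p_0,$ put $m=\lfloor1/h\rfloor$ and consider
\begin{equation*}
f_\omega(x)=f_0(x)+ch^\alpha\sum_{j=0}^{m-1}\omega_jw(x/h-j),\qquad\omega\in\{0,1\}^m.
\end{equation*}
For $|\sigma|\le5\rho$ and $l\le r,$ the $l$-th derivative of $e^{\sigma x}(f_\omega-f_0)$ has $L^2$-norm $\lesssim ch^{\alpha-l}.$ By interpolation $\|f_\omega-f_0\|_\Sigma\lesssim c,$ so \eqref{admissible} holds. If two sequences $\omega$ differ in one place, \eqref{chi} gives $n\chi^2\lesssim n\epsilon c^2h^{2\alpha+2\beta+1}=c^2.$ The same is true for the joint laws of $(A,X),$ whose divergence is $1-p_0$ times that between the densities $f_\omega*K.$ Assouad's lemma yields a risk $\gtrsim mh^{2\alpha+1}\gtrsim h^{2\alpha}.$
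\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwhole}, upper bounds]
The difficulty is that clusters of zeros can make $M_Z$ too small to be estimated on parts of the line. We use a kernel that is small on these parts as well.

Let $C_1$ be the constant of Lemma \ref{lemmult}, and let $T=\{\log n/(24C_1)\}^{1/2}.$ Define $N$ and $h$ by \eqref{Nchoice}. If $N>T,$ then $\psi_n\gtrsim1$ and any fixed element of $\Theta$ attains the bounds. So assume $N\le T.$ Then $h\asymp\psi_n,$ $h\le1$ and $\epsilon\ge2^{-T}.$

For functions $M,\tilde M$ let $D(M,\tilde M)$ be the maximum of $|M-\tilde M|+|M'-\tilde M'|$ over $s=\pm\rho+it,$ $|t|\le T.$ Enumerate a countable subset of $\Theta$ whose functions $M_X$ are $D$-dense among those of $\Theta.$ Let $(\tilde p,\tilde f,\tilde K)$ be its first element for which $D(M_n,M_{\tilde X})$ is within $n^{-1/3}$ of the infimum. By Lemma \ref{lemconc}, with probability $1-O(1/n)$ we have
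\begin{equation}
\label{close}
D(M_X,M_{\tilde X})\le3n^{-1/3}.
\end{equation}
Mark with a tilde the objects that belong to the selected triple, and put $v=\nu-\tilde\nu.$ By Lemma \ref{lemsignal} (b) and $|\tilde p-p|\le|\int v|,$ it suffices to deduce from \eqref{close} that
\begin{equation}
\label{stab}
\|v\|_*\lesssim\epsilon h^\alpha,\qquad\Bigl|\int v\Bigr|\lesssim\epsilon h^{\alpha+1/2}.
\end{equation}

Let $\Gamma$ be the function that Lemma \ref{lemmult} provides for the true error law, and put
\begin{equation*}
W(s)=1-\bigl\{1-\Gamma(s)(1+s/T)^{-N}\bigr\}^r.
\end{equation*}
For $\re s\ge0$ we have
\begin{equation}
\label{Wgen}
|W|\lesssim|\Gamma||1+s/T|^{-N},\qquad|1-W|\lesssim\min(1,h|s|)^r,\qquad|W'|\lesssim h\min(1,h|s|)^{r-1}.
\end{equation}
Let $\Delta=\Psi-\tilde\Psi$ and
\begin{equation*}
S=\frac{M_X'}{M_X}-\frac{M_{\tilde X}'}{M_{\tilde X}}=\Delta'+\frac{M_Z'}{M_Z}-\frac{M_{\tilde Z}'}{M_{\tilde Z}}.
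\end{equation*}
By Lemmas \ref{lemsignal} (a) and \ref{lemnoise} (a), $|S|\lesssim|s|^6$ on the whole line. Let $|t|\le T.$ If $|M_Z|\ge e^{-C_1T^2}=n^{-1/24},$ then \eqref{close} gives $|S|\lesssim n^{-1/4}.$ Otherwise $|W|\lesssim2^{-N}.$ Together with \eqref{tail} this shows that
\begin{equation*}
\|WS\|_2^2\lesssim Tn^{-1/2}+T^{13}2^{-N}\lesssim\epsilon^2T^{-2\alpha-2}\le\epsilon^2h^{2\alpha+2}.
\end{equation*}
By Lemma \ref{lemnoise} (a) and \eqref{kill}, $\cA(W\Delta')=\cA(WS).$ Put $u=\cA(W\Delta).$ Integration by parts gives
\begin{equation*}
xu(x)=\cA((W\Delta)')(x)=\cA(W'\Delta)(x)+\cA(WS)(x),\qquad x>0.
\end{equation*}
Define $u$ on $x<0$ by the reflected construction. From \eqref{Wgen} and Lemma \ref{lemsignal} (c), applied to $\Psi$ and $\tilde\Psi,$ we obtain
\begin{equation}
\label{three}
\|xu\|_*\lesssim\epsilon h^{\alpha+1},\qquad\|v-u\|_*\lesssim\epsilon h^\alpha,\qquad\Bigl|\int(v-u)\Bigr|\lesssim\epsilon h^{\alpha+1/2}.
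\end{equation}

Let $0<\kappa\le1.$ The first two bounds give $\|v1_{[|x|>\kappa h]}\|_*\lesssim\epsilon h^\alpha/\kappa.$ Splitting $\int|\phi_v|$ at $|t|=1/h$ and using Lemma \ref{lemsignal} (a), we find $\|v\|_\infty\lesssim h^{-1/2}(\|v\|_2+\epsilon h^\alpha).$ Hence
\begin{equation*}
\|v\|_*\le C\kappa^{1/2}\|v\|_*+C\epsilon h^\alpha/\kappa,
\end{equation*}
with $C$ independent of $\kappa.$ A small fixed $\kappa$ yields the first part of \eqref{stab}. Then also $\|u\|_*\lesssim\epsilon h^\alpha,$ and
\begin{equation*}
\|u\|_1\lesssim h^{1/2}\|u\|_2+h^{-1/2}\|xu\|_2\lesssim\epsilon h^{\alpha+1/2}.
\end{equation*}
With the third bound in \eqref{three}, this gives the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwhole}, lower bounds]
We construct two errors of Lee--Yang type whose zeros lie just beyond the observable frequencies. On the observable frequencies the ratio of their characteristic functions will imitate a change of the atom.

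Let $T=\sqrt{8\log n}$ and $\tau=6T,$ and let $c_1$ and $c$ be small positive constants, chosen in this order. Let $D$ be the largest odd integer not exceeding $c_1\min\{\log(T/\epsilon),T\}.$ It tends to infinity uniformly in $\epsilon.$ Put
\begin{equation*}
m=rD,\qquad h=D/\tau,\qquad\delta=c\epsilon h^{\alpha+1/2}.
\end{equation*}
Then $h\le c_1,$ $m\lesssim T,$ and $h$ is of the order $\psi_n.$ If $rc_1\log432\le1/2,$ then
\begin{equation}
\label{delta}
\delta\le(\epsilon/T)\log(T/\epsilon)<(\epsilon/T)^{1/2}\le432^{-m}.
\end{equation}
The constants in the first three steps do not depend on $c_1$ and $c.$

\emph{The errors.} Let ${\rm Ch}_j$ be the Chebyshev polynomial of degree $j.$ Recall that ${\rm Ch}_j(x)\le(2x)^j$ for $x\ge1,$ and that $\sin(D\arcsin x)=\pm{\rm Ch}_D(x)$ is an odd polynomial. Define polynomials $P_1,Q,P_0$ of degree at most $2m$ by
\begin{gather*}
P_1(y)=\frac{{\rm Ch}_{2m}(3-y)}{{\rm Ch}_{2m}(3)},\qquad
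Q(x^2)=(1-x^2)^m\Bigl(\frac{\sin(D\arcsin x)}{Dx}\Bigr)^r,\\
P_0=(1+\delta)P_1-\delta Q.
\end{gather*}
All three equal one at zero. At $2m+1$ points of $[2,4],$ the values of $P_1$ alternate in sign and have modulus at least $36^{-m}.$ On this interval $|Q|\le3^m4^m.$ By \eqref{delta}, $P_0$ has the same signs as $P_1$ at these points. So each of $P_0$ and $P_1$ is a product of $2m$ factors $1-y/y_l$ with $y_l\in(2,4).$ Define
\begin{equation*}
\phi_{Z_j}(t)=e^{-t^2/2}P_j(t^2/\tau^2),\qquad j=0,1.
\end{equation*}
Since $\sum_l1/(\tau^2y_l)\le1/2,$ this is a product of a normal characteristic function and rescaled copies of $(1-t^2)e^{-t^2/2},$ cf.\ \cite{bobkov}. Thus $Z_j$ is of Lee--Yang type, and $M_{Z_j}(\sigma)\le e^{\sigma^2}.$

\emph{An entire substitute for $Q/P_1.$} The Taylor coefficients of $1/P_1$ at zero are nonnegative, and
\begin{equation*}
1/P_1(y)\le(1-y/2)^{-2m}\le(1-y)^{-m},\qquad0\le y<1.
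\end{equation*}
In particular these coefficients sum to at most $4^m.$ Let $R$ be the Taylor polynomial of $1/P_1$ of degree $\lceil T^2\rceil.$ The coefficients of each of $P_1,Q,R$ have absolute sum at most $C^m.$ For complex $z$ put $x=z/\tau,$ $y=x^2$ and
\begin{equation*}
\chi(z)=\frac{\int_{-2T}^{2T}e^{-(z-a)^2/2}da}{\int_{-2T}^{2T}e^{-a^2/2}da},\qquad\Phi(z)=Q(y)R(y)\chi(z).
\end{equation*}
The function $\Phi$ is entire, even and real on the real line, and $\Phi(0)=1.$ We claim that
\begin{equation}
\label{Phi}
|\Phi(t+i\sigma)|\lesssim\min\{1,(h|t|)^{-r}\},\qquad|\sigma|\le11\rho.
\end{equation}

Let $z=t+i\sigma,$ and first let $|t|\le3T.$ Then $|x|\le0.6,$ and $\arcsin$ is Lipschitz with constant two on this disc. So $|\im(D\arcsin x)|\le2h|\sigma|\lesssim1,$ and the last factor in the definition of $Q$ is $\lesssim\min\{1,(h|t|)^{-r}\}.$ Next, $|R(y)|\le(1-|y|)^{-m}$ and $|y-|y||=|x||x-\bar x|\lesssim1/\tau.$ Therefore $|(1-y)^mR(y)|\le(1+C/\tau)^m\lesssim1.$ Also $|\chi(z)|\lesssim1,$ which gives \eqref{Phi}.

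If $|t|>3T,$ then $|\chi(z)|\lesssim e^{-(|t|-2T)^2/2}\le e^{-t^2/18}.$ Using $\max(1,|y|)\le e^{|y|},$ we get
\begin{equation*}
|Q(y)R(y)|\le C^me^{(2m+T^2+1)|y|}\le C^me^{t^2/30}.
\end{equation*}
As $m\lesssim|t|,$ it follows that $|\Phi(z)|\lesssim e^{-t^2/50},$ and \eqref{Phi} holds again.

For real $|t|\le1/h$ we have $|x|\le1/D$ and $|t|\le T.$ There $R\ge1,$ $\chi\ge1/2,$ $(1-y)^m\ge1-r/D$ and $\sin(D\arcsin x)/(Dx)\ge2/\pi.$ Hence $\Phi(t)\gtrsim1$ on this interval.

\emph{The signals.} Let $Y_0$ be the signal with the parameters $(p_0,f_0)$ from the proof of Theorem \ref{thmlower}. Let $v$ be the real function with $\phi_v=\Phi.$ Shifting the line of integration in the inversion formula and using \eqref{Phi}, we get $|v(x)|\lesssim h^{-1}e^{-11\rho|x|}.$ Put $w=p_0v+(1-p_0)f_0*v,$ so that $\phi_w=\phi_{Y_0}\Phi.$ Since $f_0(x-a)\le e^{10\rho|a|}f_0(x)$ and $|\phi_{Y_0}|\ge3/5,$ the bounds on $\Phi$ give
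\begin{equation*}
\int w=1,\qquad|w|\lesssim f_0/h,\qquad\|w\|_\Sigma\lesssim h^{-\alpha-1/2},\qquad\|w\|_2\gtrsim h^{-1/2}.
\end{equation*}
Define
\begin{equation*}
p_1=(1+\delta)p_0,\qquad f_1=f_0+\frac{\delta}{1-p_1}(f_0-w).
\end{equation*}
For small $c$ this pair satisfies \eqref{admissible}. The corresponding signal has $\phi_{Y_1}=\phi_{Y_0}(1+\delta-\delta\Phi).$ Fix $c_1$ so small that $\|w\|_2\ge2\|f_0\|_2.$ Then
\begin{equation}
\label{separation}
|p_1-p_0|\gtrsim c\epsilon h^{\alpha+1/2},\qquad\|f_1-f_0\|_2\gtrsim ch^\alpha.
\end{equation}

\emph{The observations.} Let $q_j$ be the density of $Y_j+Z_j.$ By construction, with $y=t^2/\tau^2,$
\begin{equation*}
\phi_{q_1}(t)-\phi_{q_0}(t)=\delta\,\phi_{Y_0}(t)e^{-t^2/2}\bigl\{Q(y)-\Phi(t)P_1(y)\bigr\}.
\end{equation*}
For $|t|\le T$ we have $y\le1/36,$ $|Q|\le1$ and $0<P_1\le1.$ Furthermore $|1/P_1-R|\le4^m36^{-T^2}$ and $|1-\chi|\lesssim e^{-T^2/2}.$ So the expression in braces, which equals $Q(1-\chi RP_1),$ is $O(e^{-T^2/2}).$ For $|t|>T$ its modulus is $\lesssim C^me^{2my}\lesssim e^{t^2/4}.$ Thus $\|q_1-q_0\|_2^2\lesssim e^{-T^2/2}=n^{-4}.$

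Both densities have exponential tails, uniformly in $n.$ The Cauchy--Schwarz inequality on $[-n,n]$ therefore gives $\|q_1-q_0\|_1\lesssim n^{-3/2}.$ So the total variation distance between the laws of the two samples tends to zero. The two-point method and \eqref{separation} complete the proof.
\end{proof}

\appendix
\section*{Appendix A}

\begin{lem}
\label{lemsignal}
Assume Condition \ref{csignal}.

(a) We have $f(x)\lesssim e^{-5\rho|x|},$ $p\ge\eta$ and $\eta\epsilon\le\lambda\le\epsilon/\eta.$ On the strip $|\re s|\le\rho$ we have $|\Psi|\lesssim\epsilon|M_f|$ and $|\Psi'|\lesssim1.$ There is a real function $\nu$ with $\|\nu\|_*\lesssim\epsilon$ and $\phi_\nu(t)=\Psi(it).$ It satisfies \eqref{levy}, and $\nu=\cA\Psi$ on $(0,\infty).$

(b) For every real function $\tilde\nu$ with $\|\tilde\nu\|_*<\infty,$ we have $\|F(\tilde\nu)-f\|_2\lesssim\min\{1,\|\tilde\nu-\nu\|_*/\epsilon\}.$

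(c) Let $|G(s)|\lesssim\min(1,h|s|)^a$ on the line $\re s=\rho.$ If $a\ge\alpha,$ then $\|G\Psi\|_2\lesssim\epsilon h^\alpha.$ If $a\ge\alpha+1,$ then also $|\cB(G\Psi)|\lesssim\epsilon h^{\alpha+1/2}.$
\end{lem}

\begin{proof}
(a) Since $\alpha>1/2,$ Fourier inversion bounds $e^{\pm5\rho x}f(x).$ In particular $M_Y$ and $M_Y'$ are bounded on the strip. The values of $M_Y$ there, and their limit $p,$ lie in a fixed compact subset of $\mathbb C\setminus(-\infty,0],$ on which $\Log$ is Lipschitz. This gives $p\ge\eta$ and the bounds on $\Psi$ and $\Psi'.$ The bounds on $\lambda$ follow from $1-p\le\lambda\le(1-p)/p.$

Put $\nu(x)=(2\pi)^{-1}\int e^{-(\sigma+it)x}\Psi(\sigma+it)dt.$ The integral converges absolutely. It does not depend on $\sigma\in[-\rho,\rho],$ by Cauchy's theorem and because $\Psi\to0$ uniformly as $|t|\to\infty.$ Plancherel's theorem with $\sigma=\pm\rho$ gives $\|\nu\|_*\lesssim\epsilon.$ Taking $\sigma=0$ gives $\phi_\nu(t)=\Psi(it).$ So $\int\nu=\Psi(0)=\lambda$ and $\phi_Y=pe^{\phi_\nu},$ which is \eqref{levy}.

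(b) The left-hand side is at most $2L,$ and $\|u\|_1\le\rho^{-1/2}\|u\|_*$ for every $u.$ So we may assume that $\|\tilde\nu-\nu\|_1\le\eta\epsilon/2.$ Consider the quotient in \eqref{levy} for $\nu$ and for $\tilde\nu.$ The denominators are at least $\eta\epsilon/2$ and differ by $O(\|\tilde\nu-\nu\|_*).$ The numerators differ by $O(\|\tilde\nu-\nu\|_*)$ in $L^2,$ and the one for $\nu$ has norm $O(\epsilon).$ Projection on a ball that contains $f$ does not increase the error.

(c) The first bound follows from $|G|\lesssim(h|s|)^\alpha$ and part (a). For the second, the Cauchy--Schwarz inequality gives
\begin{equation*}
|\cB(G\Psi)|^2\lesssim\epsilon^2\int|G|^2|s|^{-2\alpha-2}dt\lesssim\epsilon^2\int\min(h,1/|t|)^{2\alpha+2}dt\lesssim\epsilon^2h^{2\alpha+1}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}
\label{lemnoise}
Assume Condition \ref{cnoise}. On $\re s>\rho_0$ take the branch of $\log M_Z$ that is real for real $s.$

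(a) For $\re s\ge\rho$ we have $|\log M_Z(s)|+|M_Z'(s)/M_Z(s)|\lesssim|s|^6.$

(b) If Condition \ref{cos} holds and $b$ is the right endpoint of the support of $Z,$ then $e^{bs}/M_Z(s)=O(|s|^\beta)$ for $\re s\ge\rho.$
\end{lem}

\begin{proof}
(a) We have $\re\log M_Z(s)\le B(1+|s|^2).$ For real $\sigma$ also $|\log M_Z(\sigma)|\le B(1+\sigma^2),$ because $M_Z(\sigma)M_Z(-\sigma)\ge1.$ Let $x=\re s-\rho_0\ge(\rho-\rho_0)/2$ and $R=|s-\rho_0|^2/x\lesssim|s|^2.$ The function $\log M_Z$ is analytic in the open disc with centre $\rho_0+R$ and radius $R.$ The point $s$ is at distance $(R^2-Rx)^{1/2}\le R-x/2$ from the centre. The Borel--Carath\'eodory inequality gives $|\log M_Z(s)|\lesssim(R/x)(1+R^2)\lesssim|s|^6.$ Cauchy's estimate then bounds the derivative for $\re s\ge\rho.$

(b) The function $u(s)=\log|e^{bs}/M_Z(s)|$ is harmonic and nonnegative on $\re s\ge\rho.$ So it is the Poisson integral of its boundary values plus $c(\re s-\rho),$ with $c\ge0.$ Since $\sigma^{-1}\log M_Z(\sigma)\to b$ as $\sigma\to\infty,$ we have $c=0.$ The boundary values are at most $C+\beta\log|s|,$ and this function is its own Poisson integral.
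\end{proof}

\begin{lem}
\label{lemconc}
Let $0<c<1/2$ and $T\le n.$ Uniformly over $\Theta,$ with probability $1-O(1/n),$
\begin{equation*}
|M_n(s)-M_X(s)|+|M_n'(s)-M_X'(s)|\le n^{-1/2+c}\quad\text{for all }s=\pm\rho+it,\ |t|\le T.
\end{equation*}
\end{lem}

\begin{proof}
We have $\ex[e^{4\rho|X|}]\lesssim1.$ So with probability $1-O(1/n)$ all observations satisfy $|X_j|\le x_n=\log n/(2\rho).$ For $l=0,1,$ the variable $X^le^{sX}1_{[|X|\le x_n]}$ has a bounded second moment and modulus $O(\sqrt n\log n).$ Its mean is within $O(1/n)$ of $M_X^{(l)}(s),$ and its derivative in $t$ is $O(\sqrt n\log^2n).$ It therefore suffices to control the averages of these variables on a grid of mesh $n^{-2},$ which has $O(n^3)$ points. At each point, Bernstein's inequality bounds the probability of a deviation larger than $n^{-1/2+c}/4$ by $4\exp(-c'n^c/\log n).$
\end{proof}

\begin{lem}
\label{lemmult}
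There is a constant $C_1$ with the following property. Let $Z$ satisfy Condition \ref{cnoise}, let $T$ be large enough and let $\log T\le N\le T.$ Then there is a rational function $\Gamma$ with $\Gamma(0)=1,$ and with $|\Gamma|\le1$ and $|\Gamma'|\lesssim N/T$ on $\re s\ge0,$ such that
\begin{equation*}
|\Gamma(\rho+it)|\le2^{-N}\quad\text{whenever }|t|\le T\text{ and }|M_Z(\rho+it)|<e^{-C_1T^2}.
\end{equation*}
\end{lem}

\begin{proof}
Let $z_1,\ldots,z_m$ be the zeros of $M_Z$ in $|z|<4T,$ counted with multiplicity and ordered so that $y_j=|\im z_j|$ is nondecreasing. By Jensen's formula and $|\re z_j|\le\rho_0,$ we have $j\lesssim1+y_j^2,$ and so $m\lesssim T^2.$ Let $J=\lceil T^2/N\rceil\ge T$ and $t_l=y_{lJ}$ for $1\le l\le m/J.$ There are $O(N)$ such indices, and $t_l\gtrsim(lJ)^{1/2}\ge T(l/N)^{1/2}.$ Hence
\begin{equation}
\label{sumt}
\sum_lT/t_l\lesssim N.
\end{equation}
Define
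\begin{equation*}
\Gamma(s)=\prod_l\frac{s^2+t_l^2}{(s+t_l)^2},
\end{equation*}
an empty product being one. On $\re s\ge0$ the $l$-th factor is bounded by one and its derivative by $2/t_l.$ So $|\Gamma|\le1$ and $|\Gamma'|\lesssim N/T.$

By symmetry it suffices to consider $s=\rho+it$ with $0\le t\le T.$ Put $\Lambda(y)=\log^+(T/(1+|t-y|)).$ The modulus of the $l$-th factor is at most $\min\{1,C(1+|t-t_l|)/t_l\}.$ For $C\ge4$ this does not exceed $e^{-\Lambda(t_l)}CT/t_l.$ By \eqref{sumt},
\begin{equation}
\label{Gammasmall}
\log|\Gamma(s)|\le-\sum_l\Lambda(t_l)+CN.
\end{equation}

Next we bound $M_Z$ from below. Divide it by the Blaschke factors of $z_1,\ldots,z_m$ for the disc of radius $4T.$ The quotient has no zeros in the open disc. Its modulus is at most $e^{B(1+16T^2)}$ there, and at least one at the origin. As $|s|\le2T,$ Harnack's inequality shows that its modulus at $s$ is at least $e^{-CT^2}.$ The $j$-th Blaschke factor has modulus at least $|s-z_j|/(6T),$ and $|s-z_j|\gtrsim1+|t-y_j|$ because $\rho>\rho_0.$ Therefore
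\begin{equation*}
-\log|M_Z(s)|\le CT^2+\sum_j\Lambda(y_j).
\end{equation*}
The function $\Lambda$ increases up to $t,$ decreases afterwards, and is at most $\log T.$ Split the indices $j$ into consecutive blocks of length $J.$ On every block except at most three, $\Lambda(y_j)$ is bounded by the value of $\Lambda$ at one of the two adjacent points $t_l.$ Hence $\sum_j\Lambda(y_j)\le2J\sum_l\Lambda(t_l)+3J\log T.$ Since $J\le2T^2/N$ and $N\ge\log T,$ we arrive at
\begin{equation*}
-\log|M_Z(s)|\lesssim T^2\Bigl(1+\frac1N\sum_l\Lambda(t_l)\Bigr).
\end{equation*}
If the left-hand side exceeds $C_1T^2$ and $C_1$ is large enough, then \eqref{Gammasmall} gives $\log|\Gamma(s)|\le-N.$
\end{proof}

\end{document}
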